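\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,stmaryrd}
\usepackage[margin=2.5cm]{geometry}

\newcommand\R{\mathbb{R}}
\newcommand\BV{\mathrm{BV}}
\newcommand\W{\mathrm{W}}
\renewcommand\L{\mathrm{L}}
\newcommand\C{\mathrm{C}}
\newcommand\D{\mathrm{D}}
\renewcommand\d{\mathrm{d}}
\newcommand\dx{\,\d x}
\renewcommand\H{\mathcal{H}}
\renewcommand\P{\mathrm{P}}
\renewcommand\div{\operatorname{div}}
\newcommand\1{\mathbf{1}}
\newcommand\p{\varphi}
\newcommand\eps{\varepsilon}
\newcommand\ol{\overline}
\newcommand\Om{\Omega}
\newcommand\cOm{{\overline\Omega}}
\newcommand\hPhi{\widehat\Phi}
\newcommand\rPhi{\Phi_{\mathrm{rel}}}
\newcommand\pair[2]{\llfloor #1\,;#2\rrfloor}

\newtheorem{thm}{Theorem}[section]
\newtheorem{assum}[thm]{Assumption}
\newtheorem{defi}[thm]{Definition}
\newtheorem{examp}[thm]{Example}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
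\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp semicontinuity criteria for anisotropic TV\\and linear-growth functionals with distributional data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider convex linear-growth functionals on $\BV$ with Dirichlet condition and with a datum in $\W^{-1,\infty}$. To each datum we attach a singular set, which is empty for finite signed measures. If this set is purely unrectifiable, we obtain a necessary and sufficient condition for lower semicontinuity, and we deduce relaxation and existence results. This extends theorems of Ficola and Schmidt from admissible measures to a large class of distributions. Pure unrectifiability cannot be weakened: in dimension at least two, semicontinuity and existence fail for some distributions of arbitrarily small norm, which answers a question of these authors. For arbitrary distributions we bound the loss of semicontinuity of total variation functionals, with the optimal constant in the isotropic case.
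\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Om\subseteq\R^N$, $N\ge1$, be bounded and open with Lipschitz boundary, and let $u_0\in\W^{1,1}(\R^N)$. This paper is about the minimization of
\begin{equation}\label{eq:Phi}
  \Phi[w]:=\int_\Om f(\,\cdot\,,\nabla w)\dx+\langle\kappa\,;w-u_0\rangle
  \qquad\text{for }w\in\W^{1,1}_{u_0}(\Om):=u_0+\W^{1,1}_0(\Om)\,.
\end{equation}
The integrand $f$ is convex and of linear growth in the gradient variable, and $\p$ denotes its recession function. The model case $f=\p$ is that of an anisotropic total variation. The datum $\kappa$ belongs to $\W^{-1,\infty}(\Om)=(\W^{1,1}_0(\Om))^\ast$. No larger class is of interest, because the left-hand side of the formal Euler equation $\div[\nabla_\xi f(\,\cdot\,,\nabla u)]=\kappa$ is the divergence of a bounded field.

The existing variational theory deals with measures $\kappa=\mu$. Semicontinuity on Sobolev spaces was studied by Carriero--Leaci--Pascali \cite{CLP}, the parametric area by Schmidt \cite{Sch25}, and the non-parametric area by Leonardi--Comi \cite{LC}. For $f=\p$, Ficola--Schmidt \cite[Theorem 3.5]{FS1} proved that
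\begin{equation}\label{eq:FS}
  \int_\cOm f(\,\cdot\,,\D\ol w)+\int_\Om w^-\,\d\mu_+-\int_\Om w^+\,\d\mu_-
\end{equation}
is lower semicontinuous on $\BV(\Om)$ with respect to $\L^1(\Om)$-convergence. Here $\ol w$ is the extension of $w$ by $u_0$, and $w^\pm$ are the approximate upper and lower limits. They assume an isoperimetric condition (IC) with constant $1$. They also assume that $\mu$ is \emph{admissible}, which requires in particular that every $\BV$ function be $|\mu|$-integrable and does not follow from the IC. In \cite{FS2} they extend the result to non-homogeneous $f$ under the further hypothesis
\begin{equation}\label{eq:H4}
  f\ge\p-L\qquad\text{for some constant }L\,;
\end{equation}
see also \cite{Fic}. For a general distribution $\kappa$ and $w\in\BV(\Om)$, the introduction of \cite{FS1} proposes the pairing
\begin{equation}\label{eq:pair}
  \pair\kappa{w-u_0}:=\inf\Big\{\liminf_{j\to\infty}\langle\kappa\,;w_j-u_0\rangle:
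  \W^{1,1}_{u_0}(\Om)\ni w_j\to w\text{ in }\L^1(\Om),\ \int_\Om|\nabla w_j|\dx\to|\D\ol w|(\cOm)\Big\}
\end{equation}
and, in the case $f=\p$, the functional
\begin{equation}\label{eq:hPhi}
  \hPhi[w]:=\int_\cOm f(\,\cdot\,,\D\ol w)+\pair\kappa{w-u_0}\,.
\end{equation}
It is left open there whether $\hPhi$ is lower semicontinuous for all $\kappa$ that satisfy the IC with constant $1$ (the sub-unit distributions), or at least for some classes other than measures. We settle this question.

The relevant quantity turns out to be the local distance $\delta_\kappa(x)$ of $\kappa$ from the finite measures. Our first main result (Theorem \ref{thm:lsc}) assumes only that the singular set $S_\kappa=\{\delta_\kappa>0\}$ is purely unrectifiable. It states that $\hPhi$ is lower semicontinuous \emph{if and only if} $\kappa=\div\sigma+H$ with $H$ bounded and $f^\ast(\,\cdot\,,\sigma)$ integrable, where $f^\ast$ is the convex conjugate. Under \eqref{eq:H4} this is the IC with constant $1$ up to a volume term. Neither admissibility nor \eqref{eq:H4} is assumed. The theorem applies to all finite signed measures in $\W^{-1,\infty}(\Om)$, to divergences of continuous fields, to divergences of bounded $\W^{s,p}$ fields with $sp>1$, and to sums and norm limits of these.

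Our second main result (Theorem \ref{thm:gap}) concerns arbitrary sub-unit $\kappa$ and $f=\p$. It bounds the distance between $\hPhi$ and the relaxation of $\Phi$ in terms of $\delta_\kappa$, and it shows that this distance is zero if $N=1$.

Our third main result (Theorem \ref{thm:sharp}) shows that for $N\ge2$ the answer to the full question is negative. Every compact subset of $\Om$ that is not purely unrectifiable contains the singular set of a counterexample of arbitrarily small norm. The range $sp>1$ is optimal too. In Example \ref{ex:nonex} even existence of minimizers fails, for a small datum which is a smooth function in $\Om$.

The semicontinuity proof is short and does not rely on \cite[Theorem 3.5]{FS1}. We cut a given sequence off at two $\W^{1,1}$ barriers that enclose its limit. This costs no energy asymptotically, and afterwards the measure part of $\kappa$ is controlled by monotonicity. Truncation around the limit is a classical device going back to Serrin \cite{Ser}, and the exterior approximation of sets in \cite[Lemma 4.4]{Sch25} plays a comparable role. The barriers come from \cite{CDLP}. Gluing them to recovery sequences is an idea of \cite[Proposition 4.4]{FS1}; compare \cite{CL}. Semicontinuity of the measure term alone, under stronger convergences, is studied in \cite{CDM1,CDM2}, and abstract representations of relaxed functionals with measurable coefficients are given in \cite{AB,BD}. The counterexamples use cheap thin layers, in the tradition of Aronszajn's example \cite{Pauc}.

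Sections \ref{sec:prelim} and \ref{sec:results} contain the preliminaries and the statements. Section \ref{sec:reform} reformulates the hypotheses, and Section \ref{sec:ex} works out the examples. Semicontinuity is proved in Section \ref{sec:lsc} and existence in Section \ref{sec:exist}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Integrands and functionals of measures}

Our reference for $\BV$ functions is \cite{AFP}. We identify $\W^{1,1}_0(\Om)$ with the functions in $\W^{1,1}(\R^N)$ that vanish a.e.\ outside $\Om$. For a $\W^{1,1}$ function $v$, the limits $v^\pm$ agree $\H^{N-1}$-a.e., and $v^\ast$ is their common value. We write $v^M:=\max\{-M,\min\{v,M\}\}$. The norm $\|\kappa\|$ is dual to $\|\nabla v\|_{\L^1}$, so that every $\kappa\in\W^{-1,\infty}(\Om)$ equals $\div\sigma$ for some $\sigma$ with $\|\sigma\|_{\L^\infty}=\|\kappa\|$. The following assumption is in force throughout.

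\begin{assum}[integrands]\label{ass:f}
The function $f\colon\cOm\times\R^N\to[0,\infty)$ is continuous, is convex in its second variable, and satisfies $\alpha|\xi|\le f(x,\xi)\le\beta|\xi|+\beta_0$ with $\alpha>0$. Its recession function $\p(x,\xi):=\lim_{t\to\infty}f(x,t\xi)/t$ is continuous. If $f=\p$, we take $\beta_0=0$.
\end{assum}

By Dini's theorem the limit defining $\p$ is uniform for $x\in\cOm$, $|\xi|=1$. Consequently,
\begin{equation}\label{eq:almostH4}
  \text{for every }C<1\text{ there is }L\text{ with }f\ge C\p-L\,.
\end{equation}
We put $f^\ast(x,\zeta):=\sup_\xi[\zeta\cdot\xi-f(x,\xi)]$ and $\widetilde\p(x,\xi):=\p(x,-\xi)$.

Let $h$ be continuous on $\cOm\times\R^N$, with a recession function $h^\infty$ that exists as a uniform limit in the above sense. For $w\in\BV(\Om)$ we use the measure
\[
  h(\,\cdot\,,\D\ol w):=h(\,\cdot\,,\nabla w)\mathcal L^N+h^\infty\Big(\,\cdot\,,\frac{\d\D^{\rm s}\ol w}{\d|\D^{\rm s}\ol w|}\Big)|\D^{\rm s}\ol w|
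  \qquad\text{on }\cOm\,.
\]
Its part on $\partial\Om$ is the usual boundary penalization. A sequence $w_j\to w$ in $\L^1(\Om)$ converges \emph{strictly} if $\int_\cOm h(\,\cdot\,,\D\ol{w_j})\to\int_\cOm h(\,\cdot\,,\D\ol w)$ for $h=|\xi|$. It converges \emph{area-strictly} if the same holds for $h=\sqrt{1+|\xi|^2}$. On an open ball $U$ these terms have their usual meaning, with $U$ in place of $\cOm$.

\begin{thm}[Reshetnyak]\label{thm:Resh}
\begin{enumerate}[\rm(i)]
\item For continuous $\rho\colon\cOm\to[0,\infty)$, the functional $w\mapsto\int_\cOm\rho f(\,\cdot\,,\D\ol w)$ is lower semicontinuous on $\BV(\Om)$ with respect to $\L^1(\Om)$-convergence.
\item For $h$ as above, $w\mapsto\int_\cOm h(\,\cdot\,,\D\ol w)$ is continuous under area-strict convergence. If $h=h^\infty$, it is continuous under strict convergence.
\end{enumerate}
\end{thm}

These are \cite[Theorems 2.38, 2.39]{AFP} for the restriction of $(\mathcal L^N,\D\ol w)$ or $\D\ol w$ to $\cOm$. For (i) one applies the first theorem on the sets $\{\rho>t\}$, where $f\ge\alpha|\xi|$ provides the bound on the masses, and integrates in $t$.

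Suppose that a bounded field $\sigma$ is continuous on a relatively open $V\subseteq\cOm$ and that $w_j\in\W^{1,1}_{u_0}(\Om)$ converge strictly to $w$. Applying (ii) to $\eta\,\sigma\cdot\xi$ and $(1-\eta)|\xi|$ with cut-off functions $\eta\uparrow\1_V$ gives
\begin{equation}\label{eq:contfield}
  \limsup_{j\to\infty}\Big|\int_\Om\sigma\cdot\nabla w_j\dx-\int_V\sigma\cdot\d\D\ol w\Big|\le\sup|\sigma|\;|\D\ol w|(\cOm\setminus V)\,.
\end{equation}

\subsection{Approximation results and negligible sets}

\begin{thm}[approximation]\label{thm:approx}
Let $U$ be an open ball containing $\cOm$.
\begin{enumerate}[\rm(i)]
\item Every $w\in\BV(\Om)$ is the area-strict limit of a sequence in $u_0+\C^\infty_{\rm c}(\Om)$ {\rm\cite[Lemma B.2]{Bil}, \cite[Theorem 1.2]{Sch15}}.
\item Every $v\in\BV(U)$ is the area-strict limit on $U$ of functions $b_j\in\W^{1,1}(U)$ with $b_j\ge v$ a.e.\ {\rm\cite[Theorem 3.3]{CDLP}}.
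\item If $v_j\to v$ strictly in $\BV(U)$, then along a subsequence $v^-\le\liminf_jv_j^-\le\limsup_jv_j^+\le v^+$ holds $\H^{N-1}$-a.e.\ {\rm\cite[Theorem 3.2]{Lah}}.
\end{enumerate}
\end{thm}

If a finite signed measure $\mu$ on $\Om$ lies in $\W^{-1,\infty}(\Om)$, then $|\mu|$ vanishes on $\H^{N-1}$-negligible sets \cite[Proposition 3.1]{CF}. Uniformly bounded smooth approximation and (iii) then give
\begin{equation}\label{eq:mu}
  \langle\mu\,;v\rangle=\int_\Om v^\ast\,\d\mu\qquad\text{for }v\in\W^{1,1}_0(\Om)\cap\L^\infty(\Om)\,.
\end{equation}

A Borel set $S\subseteq\R^N$ is \emph{purely unrectifiable} if $\H^{N-1}(S\cap\Gamma)=0$ for every $\C^1$ hypersurface $\Gamma$. For $N=1$ this means $S=\emptyset$. By Fubini's theorem, the coarea formula, and the rectifiability of reduced boundaries, such a set satisfies
\begin{equation}\label{eq:unrect}
  |S|=0\qquad\text{and}\qquad|\D u|(S)=0\quad\text{for all }u\in\BV(\R^N)\,.
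\end{equation}

\subsection{The relaxed functional}

For $w\in\BV(\Om)$ we set
\[
  \rPhi[w]:=\inf\Big\{\liminf_{k\to\infty}\Phi[w_k]:\W^{1,1}_{u_0}(\Om)\ni w_k\to w\text{ in }\L^1(\Om)\Big\}\,.
\]
This is the $\L^1$ lower semicontinuous envelope of the convex functional $\Phi$. We write $\pair\kappa{w-u_0}_{\rm a}$ and $\hPhi_{\rm a}$ for the variants of \eqref{eq:pair} and \eqref{eq:hPhi} in which only area-strictly convergent sequences compete. Both pairings are finite by Theorem \ref{thm:approx}(i). Diagonal arguments show that both infima are attained and that each pairing is lower semicontinuous under the convergence used to define it. Constant sequences show $\hPhi\le\Phi$ on $\W^{1,1}_{u_0}(\Om)$, and Theorem \ref{thm:Resh}(ii) gives
\begin{equation}\label{eq:trivial}
  \hPhi\le\hPhi_{\rm a}\,,\qquad\rPhi\le\hPhi_{\rm a}\,,\qquad\text{and}\qquad\rPhi\le\hPhi\ \text{ if }f=\p\,.
\end{equation}

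\section{Statement and discussion of the main results}\label{sec:results}

From now on $\kappa\in\W^{-1,\infty}(\Om)$, and semicontinuity refers to $\L^1(\Om)$-convergence in $\BV(\Om)$.

\begin{defi}[IC with volume term]
For $C,\Lambda\ge0$, we say that $\kappa$ satisfies the $\p$-IC with constants $(C,\Lambda)$ if
\[
  -\langle\kappa\,;v\rangle\le C\int_\Om\p(\,\cdot\,,\nabla v)\dx+\Lambda\int_\Om|v|\dx\qquad\text{for all }v\in\C^\infty_{\rm c}(\Om)\,.
\]
\end{defi}

For admissible signed measures and $\Lambda=0$ this is the condition of \cite{FS1}; see Remark 4.3 and Theorem 4.6 there. The sub-unit distributions are those with constants $(1,0)$.

\begin{defi}[singular set]
For $x\in\cOm$, let $\delta_\kappa(x)$ be the infimum of $\|\tau\|_{\L^\infty}$ over all $\tau\in\L^\infty(\Om,\R^N)$ such that $\kappa-\div\tau$ is a finite signed measure on $\Om\cap\mathrm B_r(x)$ for some $r>0$. The singular set of $\kappa$ is $S_\kappa:=\{x\in\cOm:\delta_\kappa(x)>0\}$.
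\end{defi}

The function $\delta_\kappa$ is upper semicontinuous and satisfies $\delta_\kappa\le\|\kappa\|$. In particular, $S_\kappa$ is a Borel set.

\begin{prop}[data with small singular set]\label{prop:class}
Let $\kappa=\div\sigma$ in $\Om$ with $\sigma\in\L^\infty(\R^N,\R^N)$.
\begin{enumerate}[\rm(i)]
\item If $\kappa$ is a finite signed measure, then $S_\kappa=\emptyset$.
\item The set $S_\kappa$ contains no continuity point of $\sigma$.
\item If $\sigma\in\W^{s,p}(\R^N,\R^N)$ with $0<s<1<p<\infty$ and $sp>1$, then $S_\kappa=\emptyset$.
\item The distributions with purely unrectifiable singular set form a closed subspace of\/ $\W^{-1,\infty}(\Om)$.
\end{enumerate}
\end{prop}

\begin{thm}[semicontinuity]\label{thm:lsc}
Suppose that $S_\kappa$ is purely unrectifiable. Then the following are equivalent:
\begin{enumerate}[\rm(a)]
\item The functional $\hPhi$ is lower semicontinuous.
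\item We have $\hPhi=\rPhi$ on $\BV(\Om)$.
\item We have $\kappa=\div\sigma+H$ with $\sigma\in\L^\infty(\Om,\R^N)$, $H\in\L^\infty(\Om)$, and $f^\ast(\,\cdot\,,\sigma)\in\L^1(\Om)$.
\end{enumerate}
Condition {\rm(c)} holds if $\kappa$ satisfies the $\p$-IC with constants $(C,\Lambda)$ and $C<1$. Under \eqref{eq:H4}, and thus for $f=\p$, condition {\rm(c)} is equivalent to the $\p$-IC with constants $(1,\Lambda)$ for some $\Lambda\ge0$.
\end{thm}

The proof also yields area-strict recovery sequences. For measures, both the functional and the IC can be written explicitly. Below, $\P_\p(A):=\int_{\partial A}\p(\,\cdot\,,\nu_A)\,\d\H^{N-1}$ with the inward normal $\nu_A$.

\begin{thm}[finite signed measures]\label{thm:measure}
Let $\mu\in\W^{-1,\infty}(\Om)$ be a finite signed measure. For $w\in\BV(\Om)$ and $v:=w-u_0$ we have
\begin{equation}\label{eq:formula}
  \pair\mu{w-u_0}=\lim_{M\to\infty}\Big[\int_\Om(v^M)^-\,\d\mu_+-\int_\Om(v^M)^+\,\d\mu_-\Big]\,.
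\end{equation}
Under \eqref{eq:H4}, the functional $\hPhi$ with $\kappa=\mu$ is lower semicontinuous if and only if, for some $\Lambda\ge0$,
\begin{equation}\label{eq:setIC}
  -\P_\p(A)-\Lambda|A|\le\mu(A)\le\P_{\widetilde\p}(A)+\Lambda|A|\qquad\text{for all smooth open }A\Subset\Om\,.
\end{equation}
\end{thm}

For admissible $\mu$, dominated convergence shows that $\hPhi$ is the functional \eqref{eq:FS} minus the constant $\int_\Om u_0^\ast\,\d\mu$. Thus the semicontinuity theorems of \cite{FS1,FS2} for signed measures are special cases, and the non-admissible measure of \cite[Example 3.3]{FS1} is now covered too. Those papers also allow pairs $\mu_\pm$ that are not mutually singular. Then \eqref{eq:FS} is not determined by the distribution $\mu_+-\mu_-$, and we do not treat this variant.

In \cite{FS2} the hypothesis \eqref{eq:H4} is expected to be dispensable. Theorem \ref{thm:lsc} confirms this for $C<1$. For $C=1$ it is false, as the following integrands from \cite{FS2} show.

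\begin{examp}[the borderline IC does not suffice without \eqref{eq:H4}]\label{ex:H4}
Let $\Om=(-1,1)$ and $f(\xi)=1+|\xi|-(1+|\xi|)^\vartheta$ with $0<\vartheta<1$, and let $\kappa$ be $-2$ times the Dirac measure at $0$. Then the $\p$-IC holds with constants $(1,0)$, but $\hPhi$ is lower semicontinuous if and only if $\vartheta<\frac12$.
\end{examp}

We now drop every hypothesis on the singular set.

\begin{thm}[arbitrary distributions]\label{thm:gap}
Let $f=\p$, and let $\kappa$ satisfy the $\p$-IC with constants $(1,\Lambda)$. Then
\begin{equation}\label{eq:gap}
  0\le\hPhi[w]-\rPhi[w]\le\frac{2\beta}\alpha\int_\cOm\delta_\kappa\,\d|\D\ol w|\qquad\text{for all }w\in\BV(\Om)\,.
\end{equation}
If $N=1$, then $\hPhi=\rPhi$ regardless of $\delta_\kappa$.
\end{thm}

\begin{thm}[sharpness]\label{thm:sharp}
Let $N\ge2$, $u_0=0$, and $\eps>0$. Let $S\subseteq\Om$ be compact and not purely unrectifiable. Then there is a field $\sigma$ with compact support in $\Om$ and $|\sigma|\le\eps$ such that:
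\begin{enumerate}[\rm(i)]
\item $\sigma$ is $\C^1$ outside $S$, so that $\kappa:=\div\sigma$ has $S_\kappa\subseteq S$;
\item $\sigma\in\W^{s,p}(\R^N,\R^N)$ whenever $0<s<1\le p<\infty$ and $sp\le1$;
\item $\hPhi$ fails to be lower semicontinuous along a sequence that is bounded in $\BV(\Om)\cap\L^\infty(\Om)$.
\end{enumerate}
Moreover, for $f=|\xi|$ the factor $2\beta/\alpha=2$ in \eqref{eq:gap} cannot be lowered.
\end{thm}

We do not claim that semicontinuity fails for each individual $\kappa$ whose singular set is not purely unrectifiable. For classes of data, however, Proposition \ref{prop:class} and Theorems \ref{thm:lsc}, \ref{thm:gap}, \ref{thm:sharp} combine to exact statements.

\begin{cor}[exact ranges of validity]
Let $f=\p$. We call a class of distributions good if $\hPhi$ is lower semicontinuous for every $u_0$ and every sub-unit $\kappa$ in the class.
\begin{enumerate}[\rm(i)]
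\item The class $\W^{-1,\infty}(\Om)$ is good if and only if $N=1$.
\item For $N\ge2$ and compact $S\subseteq\Om$, the class $\{\kappa:S_\kappa\subseteq S\}$ is good if and only if $S$ is purely unrectifiable.
\item For $N\ge2$ and $0<s<1\le p<\infty$, the class $\{\div\sigma:\sigma\in\L^\infty\cap\W^{s,p}\}$ is good if and only if $sp>1$.
\end{enumerate}
\end{cor}

Finally, we turn to minimizers.

\begin{thm}[existence]\label{thm:exist}
The functional $\hPhi$ has a minimizer in $\BV(\Om)$, and $\min\hPhi=\inf\Phi$, in each of the following cases:
\begin{enumerate}[\rm(i)]
\item $S_\kappa$ is purely unrectifiable, and $\kappa$ satisfies the $\p$-IC with constants $(C,0)$ and $C<1$.
\item $S_\kappa=\emptyset$, $\kappa$ is sub-unit, $f=\p$, and $u_0\in\L^\infty(\R^N)$.
\end{enumerate}
\end{thm}

\begin{examp}[non-existence for a small smooth datum]\label{ex:nonex}
Let $N\ge2$, $\Om=(0,1)^N$, and $f=|\xi|$. Let $u_0\in\W^{1,1}(\R^N)\cap\L^\infty(\R^N)$ have trace $0$ on the face $\{x_N=0\}$ and trace $1$ on the other faces. There is $g\in\C^\infty(\Om)$ with $|g|\le1$ such that, for $\kappa=\eps\,\partial_1g$ and every $\eps\in(0,\frac12]$, the functional $\hPhi$ has no minimizer. Moreover, at the constant function $1$,
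\begin{equation}\label{eq:nonlinear}
  \rPhi[1]=\sqrt{1-\eps^2}+\eps c\qquad\text{with }c:=\int_\Om g\,\partial_1u_0\dx\,.
\end{equation}
\end{examp}

In particular, the measure in Theorem \ref{thm:measure} cannot be allowed to be merely locally finite. Also, since \eqref{eq:nonlinear} is not affine in $\eps$, no other pairing that is positively homogeneous in $\kappa$ can turn \eqref{eq:hPhi} into the relaxation for all sub-unit data.

\section{Reformulations of the hypotheses}\label{sec:reform}

\subsection{Divergence structure}

The first lemma is a standard duality argument; compare \cite{DP} and \cite[Theorem 4.2]{FS1}.

\begin{lem}[from inequalities to fields]\label{lem:HB}
Let $h$ be a non-negative multiple of $\p$ or of $|\xi|$, and let $Y$ be $\L^1(\Om)$ or $\C_0(\Om)$. Suppose that $-\langle\kappa\,;v\rangle\le\int_\Om h(\,\cdot\,,\nabla v)\dx+K\|v\|_Y$ for all $v\in\C^\infty_{\rm c}(\Om)$. Then $\kappa=\div\sigma+m$ with $m\in Y^\ast$, $\|m\|\le K$, and $\sigma(x)\cdot\xi\le h(x,\xi)$ for a.e.\ $x$ and all $\xi$.
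\end{lem}

\begin{proof}
By the Hahn--Banach theorem, $(\nabla v,v)\mapsto-\langle\kappa\,;v\rangle$ extends to a linear functional on $\L^1(\Om,\R^N)\times Y$ that is dominated by $(W,y)\mapsto\int_\Om h(\,\cdot\,,W)\dx+K\|y\|_Y$. Write the extension as $\int_\Om\sigma\cdot W\dx-\langle m\,;y\rangle$. The bounds follow by testing with $(0,y)$ and with $(\xi\1_A,0)$ for rational $\xi$ and measurable $A$.
\end{proof}

Since $f^\ast\ge-\beta_0$, condition (c) of Theorem \ref{thm:lsc} can be written as
\begin{equation}\label{eq:c}
  \kappa=\div\sigma+H\,,\qquad\sigma(x)\cdot\xi\le f(x,\xi)+G(x)\quad\text{for a.e. }x\text{ and all }\xi\,,
\end{equation}
with $H\in\L^\infty(\Om)$ and $0\le G\in\L^1(\Om)$. By scaling $\xi$ we see that $\sigma\cdot\xi\le\p(\,\cdot\,,\xi)$. In particular $|\sigma|\le\beta$, and for $f=\p$ we may take $G=0$.

\begin{prop}[ICs and condition (c)]\label{prop:IC}
Condition \eqref{eq:c} implies the $\p$-IC with constants $(1,\|H\|_{\L^\infty})$. Conversely, the $\p$-IC with constants $(C,\Lambda)$ implies \eqref{eq:c} with $\|H\|_{\L^\infty}\le\Lambda$, provided that either $C<1$, or $C=1$ and \eqref{eq:H4} holds. For a finite signed measure, the $\p$-IC with constants $(1,\Lambda)$ is equivalent to \eqref{eq:setIC}.
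\end{prop}

\begin{proof}
The first claim follows from $\sigma\cdot\xi\le\p(\,\cdot\,,\xi)$. For the second, Lemma \ref{lem:HB} with $Y=\L^1(\Om)$ gives $\sigma\cdot\xi\le C\p(\,\cdot\,,\xi)$, and $C\p\le f+L$ by \eqref{eq:almostH4} or \eqref{eq:H4}.

Now let $\kappa=\mu$ be a finite measure. Testing the IC with $\pm\min\{1,j\operatorname{dist}(\,\cdot\,,\R^N\setminus A)\}$ and sending $j\to\infty$ gives \eqref{eq:setIC}. Conversely, let $v\in\C^\infty_{\rm c}(\Om)$. By Sard's theorem, $\{v>t\}$ and $\{v<-t\}$ are smooth for a.e.\ $t>0$. We apply the left inequality in \eqref{eq:setIC} to the former sets and the right inequality to the latter. Integration in $t$ and the coarea formula give the IC.
\end{proof}

\subsection{The singular set}

\begin{proof}[Proof of Proposition \ref{prop:class}]
For (i) take $\tau=0$. For (ii) take $\tau=(\sigma-\sigma(x))\1_{\mathrm B_r(x)}$ with small $r$. Claim (iv) holds because $\kappa\mapsto\delta_\kappa(x)$ is a seminorm bounded by $\|\kappa\|$, and countable unions of purely unrectifiable sets are purely unrectifiable.

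For (iii), put $q:=\frac p{p-1}$ and $t:=1-s$, so that $tq<1$. The divergence maps $\W^{s,p}$ boundedly into the dual of $\W^{t,q}(\R^N)$ \cite[Sections 2.3.8, 2.11.2]{Tri}. For $v\in\C^\infty_{\rm c}(\Om)$ and $y\in\R^N$ we have
\[
  \|v(\,\cdot+y)-v\|_{\L^q}^q\le(2\|v\|_{\L^\infty})^{q-1}\min\big\{|y|\,\|\nabla v\|_{\L^1},2\|v\|_{\L^1}\big\}\,.
\]
We integrate against $|y|^{-N-tq}\,\d y$ and use the inequalities of Poincar\'e and Young. For each $\eps>0$ this yields
\[
  |\langle\kappa\,;v\rangle|\le K\|v\|_{\L^\infty}^{1/p}\|\nabla v\|_{\L^1}^{1/q}\le\eps\|\nabla v\|_{\L^1}+K_\eps\|v\|_{\L^\infty}\,.
\]
Lemma \ref{lem:HB} with $Y=\C_0(\Om)$ shows $\delta_\kappa\le\eps$.
\end{proof}

The next lemma splits off a finite measure. The bound $\rho\le1$ in it is what allows us to treat the borderline IC, even along sequences that are unbounded in $\BV$.

\begin{lem}[decomposition]\label{lem:dec}
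Assume \eqref{eq:c}, and let $d\in\C(\cOm)$ satisfy $d>\delta_\kappa$. Then there are a finite signed measure $\mu$, a field $\tau\in\L^\infty(\Om,\R^N)$, and a continuous $\rho\colon\cOm\to[0,1]$ with $\rho\le d/\alpha$ such that
\begin{equation}\label{eq:dec}
  \kappa=\div\tau+\mu\,,\qquad\tau(x)\cdot\xi\le\rho(x)\big(f(x,\xi)+G(x)\big)\quad\text{for a.e. }x\text{ and all }\xi\,.
\end{equation}
In particular, $|\tau|\le\beta\rho$.
\end{lem}

\begin{proof}
By compactness, $\cOm$ is covered by finitely many balls $B_i$ with fields $\tau_i$ such that $\kappa-\div\tau_i$ is a finite measure on $\Om\cap B_i$ and $\|\tau_i\|_{\L^\infty}<d$ on $\cOm\cap B_i$. If $\|\tau_i\|_{\L^\infty}\le\alpha$, put $\rho_i:=\|\tau_i\|_{\L^\infty}/\alpha$. Otherwise put $\rho_i:=1$ and replace $\tau_i$ by $\sigma$. In both cases $\tau_i\cdot\xi\le\rho_i(f+G)$, and $\rho_i\le\min\{1,d/\alpha\}$ on $\cOm\cap B_i$.

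Choose $0\le\zeta_i\in\C^\infty_{\rm c}(B_i)$ with $\sum_i\zeta_i=1$ on $\cOm$, and set $\tau:=\sum_i\zeta_i\tau_i$ and $\rho:=\sum_i\zeta_i\rho_i$. Then
\[
  \kappa-\div\tau=\sum_i\big[\zeta_i(\kappa-\div\tau_i)-\nabla\zeta_i\cdot\tau_i\big]
\]
is a finite measure on $\Om$.
\end{proof}

\section{The examples}\label{sec:ex}

\subsection{The borderline IC without (\ref{eq:H4}) (Example \ref{ex:H4})}

Here $\p=|\xi|$, and the IC reads $2v(0)\le\int_{-1}^1|v'|\dx$, which is true. We decide (c) of Theorem \ref{thm:lsc}. The conjugate
\[
  f^\ast(\zeta)=-|\zeta|+\sup_{y\ge1}\big[y^\vartheta-(1-|\zeta|)y\big]
\]
is comparable to $(1-|\zeta|)^{-\vartheta/(1-\vartheta)}$ as $|\zeta|\uparrow1$, and it is infinite for $|\zeta|\ge1$. A field $\sigma$ as in (c) has $|\sigma|\le1$, jumps by $-2$ at $0$, and is Lipschitz on either side. Hence $1-|\sigma(x)|\le\|H\|_{\L^\infty}|x|$, and integrability of $f^\ast(\sigma)$ forces $\vartheta<\frac12$. For such $\vartheta$, the field $\sigma(x)=-\operatorname{sgn}(x)(1-|x|)$ satisfies (c).\qed

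\subsection{Failure of semicontinuity near a hypersurface (Theorem \ref{thm:sharp})}

The field $\sigma$ will live on very thin corrugated layers. Competitors can follow the corrugations at little extra cost, but strictly convergent sequences cannot.

\emph{Step 1: construction.} Write $x=(x',x_N)$. After a rigid motion, there are $\gamma\in\C^1(\R^{N-1})$ with bounded gradient, an open cube $Q\subseteq\R^{N-1}$, a compact $K\subseteq Q$ with $|K|>0$, and $h>0$ such that
\[
  \{x:x'\in\ol Q,\ |x_N-\gamma(x')|\le h\}\subseteq\Om\,,\qquad S':=\{(x',\gamma(x')):x'\in K\}\subseteq S\,.
\]
Fix $\theta\in(0,1)$ with $\beta\theta|Q|<\eps(1-\theta)|K|$. Fix a smooth $1$-periodic $\psi$ with $|\psi|\le1$, $|\psi'|\le1$, and $\int_0^1(\psi')^2\ge1-\theta$. For $k\ge1$ put $n_k:=2^{k+3}/h$ and
\[
  \gamma_k(x'):=\gamma(x')-2^{-k}h+\theta n_k^{-1}\psi(n_kx_1)\,,\qquad\psi_k(x'):=\psi'(n_kx_1)\,.
\]
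Choose $\zeta_k\in\C^\infty_{\rm c}(Q)$ with $\1_K\le\zeta_k\le1$, supported within distance $1/k$ of $K$. Choose $\omega_k\in\C^\infty_{\rm c}((-1/n_k,1/n_k))$ with $0\le\omega_k\le1$ and $\omega_k(0)=1$. Define
\[
  g_k(x):=\zeta_k(x')\psi_k(x')\,\omega_k(x_N-\gamma_k(x'))\,,\qquad\chi_k:=\psi_kg_k\,,\qquad\chi:=\sum_k\chi_k\,,\qquad\sigma:=\eps\chi e_N\,.
\]
The support of $g_k$ and the graph of $\gamma_k$ lie in the band $\{\frac342^{-k}h\le\gamma(x')-x_N\le\frac542^{-k}h\}$, and these bands are disjoint. So $0\le\chi\le1$. The supports accumulate only at $S'$, which proves (i).

We require in addition that
\begin{equation}\label{eq:thin}
  \int|\partial_1(\zeta_k\psi_k)(x')|\,\omega_k(x_N-\gamma_k(x'))\dx\le2^{-k}\,,\qquad
  \iint\frac{|\chi_k(x)-\chi_k(y)|^{1+1/k}}{|x-y|^{N+1}}\dx\,\d y\le2^{-k}\,.
\end{equation}
For $p=1+1/k$, the double integral is the $p$-th power of the $\W^{1/p,p}$ seminorm of $\chi_k$. The linear map $\omega_k\mapsto\chi_k$ is bounded from $\W^{1/p,p}(\R)$ to $\W^{1/p,p}(\R^N)$, being a tensor product with a test function followed by a bi-Lipschitz change of variables. So \eqref{eq:thin} holds once $\omega_k$ is small in $\L^1(\R)$ and in $\W^{1/p,p}(\R)$. This can be arranged because points have zero $\W^{1/p,p}(\R)$-capacity for $p>1$. Explicitly, one mollifies $\min\{1,\ell^{-1}\log_+(r/|t|)\}$ with small $r$ and large $\ell$; the $p$-th power of its seminorm is $O(\ell^{1-p})$.

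Now fix any $p>1$. Since $0\le\chi_k\le1$, the $\W^{1/p,p}$ seminorm of $\chi_k$ is at most $2^{-k/p}$ whenever $1+1/k\le p$. Thus $\chi\in\W^{1/p,p}(\R^N)$ for all $p>1$. As $\chi$ has compact support, (ii) follows.

\emph{Step 2: the pairing vanishes at the limit.} Let $E:=\{x:x'\in Q,\ \gamma(x')<x_N<\gamma(x')+h\}$. We claim that $\pair\kappa{\1_E}=0$. Let $v_j\in\W^{1,1}_0(\Om)$ converge strictly to $\1_E$, and let $\widetilde v_j$ be the truncation of $v_j$ to $[0,1]$. By semicontinuity of the total variation, $\|\nabla(v_j-\widetilde v_j)\|_{\L^1}=\|\nabla v_j\|_{\L^1}-\|\nabla\widetilde v_j\|_{\L^1}\to0$. So we may assume $0\le v_j\le1$.

The continuous fields $T:=e_1+(\partial_1\gamma)e_N$ and $T_k:=e_1+(\partial_1\gamma_k)e_N=T+\theta\psi_ke_N$ are divergence-free. With $g:=\sum_kg_k$ and $Z:=\sum_kg_kT_k$ we have
\begin{equation}\label{eq:split}
  \theta\chi e_N=Z-gT\,.
\end{equation}
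Since $T_k\cdot\nabla(x_N-\gamma_k)=0$, we find $\div(g_kT_k)=\partial_1(\zeta_k\psi_k)\,\omega_k(x_N-\gamma_k)$. By \eqref{eq:thin}, the bounded field $Z$ therefore has $\div Z\in\L^1(\Om)$, and $\div Z=0$ on $E$. Hence
\[
  \int_\Om Z\cdot\nabla v_j\dx=-\int_\Om v_j\div Z\dx\to0\,.
\]
Next choose a continuous $\eta\ge|g|$ that vanishes on the top and the sides of $E$. On the bottom of $E$ we have $T\cdot\nu_E=0$. So Theorem \ref{thm:Resh}(ii) gives
\[
  \int_\Om|g\,T\cdot\nabla v_j|\dx\le\int_\Om\eta\,|T\cdot\nabla v_j|\dx\to\int_{\partial E}\eta\,|T\cdot\nu_E|\,\d\H^{N-1}=0\,.
\]
By \eqref{eq:split} we obtain $\langle\kappa\,;v_j\rangle\to0$, as claimed.

\emph{Step 3: better competitors.} Let $E_k:=\{x:x'\in Q,\ \gamma_k(x')<x_N<\gamma(x')+h\}$. Then $\1_{E_k}\to\1_E$ in $\L^1(\Om)$ with bounded perimeters. Since $|\nabla\gamma_k-\nabla\gamma|\le\theta$ and $\p$ is $\beta$-Lipschitz in $\xi$, we have $\limsup_k\P_\p(E_k)\le\P_\p(E)+\beta\theta|Q|$. The field $\sigma$ is continuous near $\partial E_k$, so \eqref{eq:contfield} gives
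\[
  \pair\kappa{\1_{E_k}}=-\int\sigma\cdot\d\D\1_{E_k}=-\eps\int_Q\zeta_k\psi_k^2\,\d x'\;\longrightarrow\;-\eps|K|\int_0^1(\psi')^2\,.
\]
Here we used $\zeta_k\to\1_K$ in $\L^1$ and $n_k\to\infty$. Altogether,
\begin{equation}\label{eq:drop}
  \limsup_{k\to\infty}\hPhi[\1_{E_k}]\le\hPhi[\1_E]+\beta\theta|Q|-\eps(1-\theta)|K|<\hPhi[\1_E]\,,
\end{equation}
which proves (iii).

\emph{Step 4: the factor $2$.} Let $f=|\xi|$ and $\eps=1$, and take $S$ flat and $\gamma$ constant. As $\kappa=\div((\chi-\frac12)e_N)$, we have $\|\kappa\|\le\frac12$ and $\delta_\kappa\le\frac12\1_{S'}$. Hence $\int\delta_\kappa\,\d|\D\1_E|\le\frac12|K|$. On the other hand, \eqref{eq:trivial}, \eqref{eq:drop}, and the semicontinuity of $\rPhi$ give $\hPhi[\1_E]-\rPhi[\1_E]\ge(1-\theta)|K|-\theta|Q|$. Since $\theta$ can be arbitrarily small, no factor below $2$ is valid.\qed

\subsection{Non-existence for a small smooth datum (Example \ref{ex:nonex})}

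For $k\ge1$ choose $\omega_k\in\C^\infty_{\rm c}((2^{-k},2^{1-k}))$ with $0\le\omega_k\le1$ and $\omega_k=1$ on some interval $[y_k-r_k,y_k+r_k]$, $r_k>0$. Choose $\psi_k\in\C^\infty([0,1])$ with $|\psi_k|\le r_k$, $|\psi_k'|\le1$, and $\int_0^1(\psi_k')^2\to1$. Put
\[
  g(x):=\sum_{k=1}^\infty\big(1-\tfrac1k\big)\,\omega_k(x_N)\,\psi_k'(x_1)\,,\qquad t:=\sqrt{1-\eps^2}\ge\eps\,.
\]
Every $w\in\W^{1,1}_{u_0}(\Om)$ has $\int_\Om\partial_Nw\dx=1$. Therefore
\begin{equation}\label{eq:calib}
  \Phi[w]-t-\eps c=\int_\Om\big(|\nabla w|-\eps g\,\partial_1w-t\,\partial_Nw\big)\dx\ge\int_\Om\big(1-\sqrt{\eps^2g^2+t^2}\big)|\nabla w|\dx\ge0\,.
\end{equation}
It follows that $\hPhi\ge\rPhi\ge t+\eps c$.

Let $w_k$ be the indicator function of $\{x\in\Om:x_N>y_k-\frac\eps t\psi_k(x_1)\}$. Then $w_k\to1$ in $\L^1(\Om)$ and $|\D\ol{w_k}|(\partial\Om)\to0$. Moreover,
\[
  |\D w_k|(\Om)\le\sqrt{1+\eps^2/t^2}=\frac1t\,,\qquad\int_\Om g\,\d\D_1w_k=\big(1-\tfrac1k\big)\frac\eps t\int_0^1(\psi_k')^2\to\frac\eps t\,.
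\]
By \eqref{eq:contfield} with $V=\Om$ we get $\limsup_k\hPhi[w_k]\le\frac1t-\frac{\eps^2}t+\eps c=t+\eps c$. This proves $\inf\hPhi=t+\eps c$ and \eqref{eq:nonlinear}.

Suppose that $u$ minimizes $\hPhi$. Take $u_j\in\W^{1,1}_{u_0}(\Om)$ that converge strictly to $u$ with $\Phi[u_j]\to\hPhi[u]=t+\eps c$. On $\{x_N>2^{-k}\}$ we have $|g|\le1-\frac1k$, so \eqref{eq:calib} forces $\nabla u_j\to0$ in $\L^1$ on each of these sets. In view of the boundary values on the top face, $u=1$. Strict convergence now means $\|\nabla u_j\|_{\L^1}\to1$, while
\[
  \|\nabla u_j\|_{\L^1}^2\ge\|\partial_1u_j\|_{\L^1}^2+\Big(\int_\Om\partial_Nu_j\dx\Big)^2=\|\partial_1u_j\|_{\L^1}^2+1\,.
\]
Hence $\partial_1u_j\to0$ in $\L^1(\Om)$, and $\Phi[u_j]\to1+\eps c>t+\eps c$. This is a contradiction.\qed

\section{Semicontinuity and recovery sequences}\label{sec:lsc}

We fix an open ball $U\supseteq\cOm$. For $w\in\BV(\Om)$ we write $v:=\ol w-u_0$, so that $v$ vanishes outside $\Om$.

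\subsection{Truncation at barriers}

\begin{lem}[truncation]\label{lem:trunc}
Assume \eqref{eq:c}. Let $a,b\in\W^{1,1}(U)$ satisfy $a\le b$ in $U$ and $a\le0\le b$ in $U\setminus\Om$. For $z\in\W^{1,1}_0(\Om)$, the function $m:=\max\{a,\min\{z,b\}\}$ lies in $\W^{1,1}_0(\Om)$, and
\[
  \Phi[u_0+m]\le\Phi[u_0+z]+\int_{\Om\cap\{m\ne z\}}R_{a,b}\dx+\|H\|_{\L^\infty}\|z-m\|_{\L^1}\,,
\]
where $R_{a,b}:=G+\beta_0+2\beta(|\nabla u_0|+|\nabla a|+|\nabla b|)\in\L^1(\Om)$.
\end{lem}

\begin{proof}
The function $m$ belongs to $\W^{1,1}(U)$ and vanishes outside $\Om$. With $e(x,\xi):=f(x,\nabla u_0(x)+\xi)-\sigma(x)\cdot\xi$ we have $\Phi[u_0+z]=\int_\Om[e(\,\cdot\,,\nabla z)+Hz]\dx$, and likewise for $m$. By \eqref{eq:c} and $|\sigma|\le\beta$,
\[
  -G-\beta|\nabla u_0|\le e(\,\cdot\,,\xi)\le\beta_0+\beta|\nabla u_0|+2\beta|\xi|\,.
\]
Almost everywhere on $\{m=z\}$ we have $\nabla m=\nabla z$. Almost everywhere on $\{m\ne z\}$ we have $\nabla m\in\{\nabla a,\nabla b\}$, and hence $e(\,\cdot\,,\nabla m)-e(\,\cdot\,,\nabla z)\le R_{a,b}$.
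\end{proof}

\begin{lem}[reduction to bounded functions]\label{lem:bounded}
Assume \eqref{eq:c}. For $w\in\BV(\Om)$, the functions $w_M:=u_0+v^M$ satisfy $\ol{w_M}\to\ol w$ in the norm of\/ $\BV(\R^N)$ and $\rPhi[w_M]\to\rPhi[w]$ as $M\to\infty$.
\end{lem}

\begin{proof}
Norm convergence follows from the coarea formula. Let $z_k\in\W^{1,1}_0(\Om)$ converge to $v$ in $\L^1(\Om)$ with $\Phi[u_0+z_k]\to\rPhi[w]$. We apply Lemma \ref{lem:trunc} with $a=-M$, $b=M$ and send $k\to\infty$. This gives
\[
  \rPhi[w_M]\le\rPhi[w]+\int_{\{|v|\ge M\}}R_{0,0}\dx+\|H\|_{\L^\infty}\|v-v^M\|_{\L^1}\,.
\]
The last two terms vanish as $M\to\infty$. The opposite inequality is the semicontinuity of $\rPhi$.
\end{proof}

\subsection{Lower and upper estimates}

\begin{prop}[estimates at bounded functions]\label{prop:two}
Assume \eqref{eq:c}. Let a finite signed measure $\mu$, a bounded field $\tau$, and a continuous $\rho\colon\cOm\to[0,1]$ satisfy \eqref{eq:dec}. Let $w\in\BV(\Om)$ be such that $|v|\le M$, and put
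\[
  I:=\int_\Om\tau\cdot\nabla u_0\dx+\int_\Om v^-\,\d\mu_+-\int_\Om v^+\,\d\mu_-\,.
\]
Then
\begin{align}
  \rPhi[w]&\ge\int_\cOm(1-\rho)f(\,\cdot\,,\D\ol w)-\int_\Om\rho G\dx+I\,,\label{eq:lower}\\
  \pair\kappa{w-u_0}_{\rm a}&\le\beta\int_\cOm\rho\,\d|\D\ol w|+I\,.\label{eq:upper}
\end{align}
\end{prop}

\begin{proof}
\emph{Step 1: barriers.} Theorem \ref{thm:approx}(i) with zero boundary datum and Theorem \ref{thm:approx}(ii) for $\pm v$ provide $a_j,b_j\in\W^{1,1}(U)$ and $c_j\in\W^{1,1}_0(\Om)$. All three sequences converge to $v$ area-strictly on $U$, and $a_j\le v\le b_j$. Truncation at level $M$ does not increase the area and so preserves these properties. Thus we may assume that all these functions are bounded by $M$.

We have $a_j^\ast\le v^-$ and $b_j^\ast\ge v^+$ $\H^{N-1}$-a.e. By Theorem \ref{thm:approx}(iii), after passing to a subsequence, $a_j^\ast\to v^-$ and $b_j^\ast\to v^+$ $\H^{N-1}$-a.e. Since $\mu=\kappa-\div\tau\in\W^{-1,\infty}(\Om)$, these convergences hold $|\mu|$-a.e. Therefore
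\[
  I_j:=\int_\Om\tau\cdot\nabla u_0\dx+\int_\Om a_j^\ast\,\d\mu_+-\int_\Om b_j^\ast\,\d\mu_-\longrightarrow I\,.
\]

\emph{Step 2: proof of \eqref{eq:lower}.} Let $z_k\in\W^{1,1}_0(\Om)$ converge to $v$ in $\L^1(\Om)$. Fix $j$, and let $m_k$ be the truncation of $z_k$ at the barriers $a:=a_j-\frac1j$ and $b:=b_j+\frac1j$. Since $a\le v\le b$, both $|m_k-v|$ and $|m_k-z_k|$ are at most $|z_k-v|$. Moreover, $\{m_k\ne z_k\}\subseteq\{|z_k-v|>\frac1j\}$, and the measure of this set tends to $0$. Hence Lemma \ref{lem:trunc} gives
\[
  \liminf_{k\to\infty}\Phi[u_0+z_k]\ge\liminf_{k\to\infty}\Phi[w_k]\qquad\text{for }w_k:=u_0+m_k\,,
\]
and $w_k\to w$ in $\L^1(\Om)$. By \eqref{eq:mu}, \eqref{eq:dec}, and $a^\ast\le m_k^\ast\le b^\ast$ we get
\begin{align*}
  \Phi[w_k]&=\int_\Om\big[f(\,\cdot\,,\nabla w_k)-\tau\cdot\nabla w_k\big]\dx+\int_\Om\tau\cdot\nabla u_0\dx+\int_\Om m_k^\ast\,\d\mu\\
  &\ge\int_\Om(1-\rho)f(\,\cdot\,,\nabla w_k)\dx-\int_\Om\rho G\dx+I_j-\tfrac1j|\mu|(\Om)\,.
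\end{align*}
We send $k\to\infty$, using Theorem \ref{thm:Resh}(i) with the weight $1-\rho\ge0$. Then we send $j\to\infty$ and obtain \eqref{eq:lower}.

\emph{Step 3: proof of \eqref{eq:upper}.} Given $\eps>0$, choose disjoint compact sets $K_\pm\subseteq\Om$ with $\mu_+(\Om\setminus K_+)+\mu_-(\Om\setminus K_-)<\eps$. Choose $\eta_\pm\in\C^\infty_{\rm c}(\Om)$ with disjoint supports and $\1_{K_\pm}\le\eta_\pm\le1$. Define
\[
  z_j:=\eta_+a_j+\eta_-b_j+(1-\eta_+-\eta_-)c_j\in\W^{1,1}_0(\Om)\,.
\]
Then $|z_j|\le M$ and $z_j\to v$ in $\L^1(U)$. The gradient $\nabla z_j$ is the corresponding convex combination of $\nabla a_j$, $\nabla b_j$, $\nabla c_j$ plus the term $(a_j-c_j)\nabla\eta_++(b_j-c_j)\nabla\eta_-$, which tends to $0$ in $\L^1$. By Reshetnyak's continuity theorem on $U$, the area integrals of $a_j,b_j,c_j$ with the weights $\eta_+,\eta_-,1-\eta_+-\eta_-$ converge to those of $v$. Convexity and semicontinuity of the area now show that $z_j\to v$ area-strictly.

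It follows that $w_j:=u_0+z_j$ converge to $w$ area-strictly. To see this, apply Theorem \ref{thm:Resh}(ii) to $z_j$, with zero boundary datum and the integrand $\sqrt{1+|\xi+V(x)|^2}$, and let the continuous field $V$ tend to $\nabla u_0$ in $\L^1(\Om)$.

Since $z_j^\ast=a_j^\ast$ on $K_+$ and $z_j^\ast=b_j^\ast$ on $K_-$, and since $|\tau|\le\beta\rho$, we have
\[
  \langle\kappa\,;z_j\rangle=-\int_\Om\tau\cdot\nabla w_j\dx+\int_\Om\tau\cdot\nabla u_0\dx+\int_\Om z_j^\ast\,\d\mu
  \le\beta\int_\Om\rho|\nabla w_j|\dx+I_j+2M\eps\,.
\]
Sending $j\to\infty$ with Theorem \ref{thm:Resh}(ii), and then $\eps\to0$, proves \eqref{eq:upper}.
\end{proof}

\begin{prop}[main estimate]\label{prop:main}
Assume \eqref{eq:c}. Then, for every $w\in\BV(\Om)$,
\begin{equation}\label{eq:main}
  \hPhi_{\rm a}[w]\le\rPhi[w]+\frac{2\beta}\alpha\int_\cOm\delta_\kappa\,\d|\D\ol w|+\frac1\alpha\int_\Om\delta_\kappa\,(\beta_0+G)\dx\,.
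\end{equation}
\end{prop}

\begin{proof}
Suppose first that $v$ is bounded. For continuous $d>\delta_\kappa$, Lemma \ref{lem:dec} and Proposition \ref{prop:two} give
\[
  \hPhi_{\rm a}[w]-\rPhi[w]\le\int_\cOm\rho f(\,\cdot\,,\D\ol w)+\beta\int_\cOm\rho\,\d|\D\ol w|+\int_\Om\rho G\dx\,.
\]
As $\rho\le d/\alpha$ and $f\le\beta|\xi|+\beta_0$, this implies \eqref{eq:main} with $d$ in place of $\delta_\kappa$. The bounded upper semicontinuous function $\delta_\kappa$ is a decreasing limit of such functions $d$, so \eqref{eq:main} follows.

For general $w$, apply this to the functions $w_M$ of Lemma \ref{lem:bounded}. The right-hand side of \eqref{eq:main} converges as $M\to\infty$. Since $w_M\to w$ area-strictly, we also have $\hPhi_{\rm a}[w]\le\liminf_M\hPhi_{\rm a}[w_M]$.
\end{proof}

\subsection{Proofs of the semicontinuity results}

\begin{proof}[Proof of Theorem \ref{thm:lsc}]
The assertions about ICs are contained in Proposition \ref{prop:IC}, and (b) clearly implies (a).

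\emph{{\rm(c)} implies {\rm(b)}.} By \eqref{eq:unrect}, both integrals in \eqref{eq:main} vanish. With \eqref{eq:trivial} we obtain $\hPhi_{\rm a}=\rPhi$. The same argument applies to the integrand $\lambda|\xi|$ with $\lambda>\|\kappa\|$, for which (c) always holds. For that integrand \eqref{eq:trivial} gives $\rPhi\le\hPhi\le\hPhi_{\rm a}$, so $\pair\kappa{w-u_0}=\pair\kappa{w-u_0}_{\rm a}$. The pairings do not depend on the integrand. Hence $\hPhi=\hPhi_{\rm a}=\rPhi$ for the given $f$ as well.

\emph{{\rm(a)} implies {\rm(c)}.} This part does not use the hypothesis on $S_\kappa$. Since $\hPhi\le\Phi$ on $\W^{1,1}_{u_0}(\Om)$, (a) gives $\rPhi\ge\hPhi>-\infty$. Extend $\Phi$ by $+\infty$ to $\L^1(\Om)$. Its lower semicontinuous envelope is convex and is finite at $u_0$, and so it has a continuous affine minorant \cite[Chapter I]{ET}. Thus there is $H\in\L^\infty(\Om)$ with
\[
  \inf_{z\in\W^{1,1}_0(\Om)}\Big[\int_\Om f(\,\cdot\,,\nabla u_0+\nabla z)\dx+\langle\kappa-H\,;z\rangle\Big]>-\infty\,.
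\]
The convex functional $W\mapsto\int_\Om f(\,\cdot\,,W)\dx$ is continuous on $\L^1(\Om,\R^N)$, and its conjugate is $\sigma\mapsto\int_\Om f^\ast(\,\cdot\,,\sigma)\dx$ \cite[Chapter IX]{ET}. By the Fenchel--Rockafellar theorem \cite[Theorem III.4.1]{ET}, the finite infimum above equals
\[
  \max\Big\{\int_\Om\big[\sigma\cdot\nabla u_0-f^\ast(\,\cdot\,,\sigma)\big]\dx:\sigma\in\L^\infty(\Om,\R^N),\ \div\sigma=\kappa-H\Big\}\,.
\]
A maximizer $\sigma$ satisfies (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:measure}]
The criterion \eqref{eq:setIC} follows from Theorem \ref{thm:lsc} and Propositions \ref{prop:class}(i) and \ref{prop:IC}. To prove \eqref{eq:formula}, we use the integrand $\lambda|\xi|$ with $\lambda>\|\mu\|$, for which $\hPhi=\hPhi_{\rm a}=\rPhi$. If $v$ is bounded, Proposition \ref{prop:two} with $\tau=0$ and $\rho=0$ gives $\pair\mu{w-u_0}=\int_\Om v^-\,\d\mu_+-\int_\Om v^+\,\d\mu_-$. In general, Lemma \ref{lem:bounded} shows $\pair\mu{w_M-u_0}\to\pair\mu{w-u_0}$.
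\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
By Proposition \ref{prop:IC} we have \eqref{eq:c}, with $G=0$ and $\beta_0=0$. So \eqref{eq:gap} follows from \eqref{eq:trivial} and \eqref{eq:main}.

Let $N=1$. Then $\Om$ is a finite union of intervals with disjoint closures, and we may assume that it is one interval. The function $e(x,\xi):=\p(x,\xi)-\sigma(x)\xi$ is non-negative and positively homogeneous in $\xi$. Up to an additive constant, $\Phi[w]=\int_\Om[e(\,\cdot\,,w')+Hw]\dx$. Given $w\in\BV(\Om)$, choose $w_k\in\W^{1,1}_{u_0}(\Om)$ with $w_k\to w$ in $\L^1(\Om)$ and a.e., and with $\Phi[w_k]\to\rPhi[w]$. Take a partition $x_0<\dots<x_n$ of $\cOm$ of mesh at most $\eps$, such that $w$ is continuous and $w_k\to w$ at each interior node.

We define $\widetilde w_k$ to agree with $w_k$ at the nodes and to be monotone in between. Specifically, on $(x_{i-1},x_i)$ we let $\widetilde w_k'$ be $\lambda\max\{w_k',0\}$ or $\lambda\min\{w_k',0\}$, according to the sign of $w_k(x_i)-w_k(x_{i-1})$, with a suitable constant $\lambda\in[0,1]$. Then $e(\,\cdot\,,\widetilde w_k')\le e(\,\cdot\,,w_k')$ a.e., and monotonicity gives
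\[
  \lim_{k\to\infty}\int_\Om|\widetilde w_k'|\dx\le|\D\ol w|(\cOm)\,,\qquad\limsup_{k\to\infty}\|\widetilde w_k-w\|_{\L^1}\le\eps\,|\D\ol w|(\cOm)\,.
\]
A diagonal sequence for $\eps\to0$ converges strictly to $w$, and the upper limit of $\Phi$ along it is at most $\rPhi[w]$. Hence $\hPhi[w]\le\rPhi[w]$.
\end{proof}

\section{Existence of minimizers}\label{sec:exist}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
In both cases Theorem \ref{thm:lsc} gives $\hPhi=\rPhi$, and so $\inf\hPhi=\inf\Phi$. It suffices to find a minimizing sequence for $\Phi$ that is bounded in $\W^{1,1}(\Om)$. A subsequence then converges in $\L^1(\Om)$ to some $u\in\BV(\Om)$, and $\hPhi[u]=\rPhi[u]\le\inf\Phi$.

In case (i), choose $C'\in(C,1)$. By \eqref{eq:almostH4} and the IC, there is a constant $K$ such that
\[
  \Phi[u_0+z]\ge(C'-C)\,\alpha\|\nabla z\|_{\L^1}-K\qquad\text{for all }z\in\W^{1,1}_0(\Om)\,.
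\]
By Poincar\'e's inequality, every minimizing sequence is bounded.

In case (ii), \eqref{eq:c} holds with $H=0$ and $G=0$. Up to a constant, $\Phi[w]$ is the integral of $\p(\,\cdot\,,\nabla w)-\sigma\cdot\nabla w$, which is non-negative and vanishes where $\nabla w=0$. For $M:=\|u_0\|_{\L^\infty}$ we therefore have $w^M\in\W^{1,1}_{u_0}(\Om)$ and $\Phi[w^M]\le\Phi[w]$. So there is a minimizing sequence with $|w_k|\le M$. Since $\delta_\kappa=0$, Lemma \ref{lem:dec} with a small constant $d$ gives $\kappa=\div\tau+\mu$ with $|\tau|\le\alpha/2$ and a finite measure $\mu$. By \eqref{eq:mu},
\[
  \Phi[w_k]\ge\tfrac\alpha2\|\nabla w_k\|_{\L^1}-\tfrac\alpha2\|\nabla u_0\|_{\L^1}-2M|\mu|(\Om)\,,
\]
and thus $(w_k)_k$ is bounded in $\W^{1,1}(\Om)$.
\end{proof}

\end{document}
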